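\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Id}{Id}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\moy}[1]{\left\langle #1\right\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{thm*}{Theorem}

\title{Berger spheres and the injectivity radius of pinched manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in every odd dimension, Klingenberg's estimate $\inj\ge\pi$ holds for all $1/9$-pinched metrics close to the $1/9$-pinched Berger sphere. More generally, if $\delta\le1/9$, the $\delta$-pinched Berger sphere is a strict local minimum of the length of the shortest closed geodesic among $\delta$-pinched metrics. The proof rests on an integral formula for the variation of the length of a Hopf circle. In dimension $3$, the same formula shows that minimality is lost as soon as $\delta>1/9$, and it produces a stable closed geodesic with a pinching larger than $1/5$.
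\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed simply connected Riemannian manifold which is $\delta$-pinched: its sectional curvature satisfies $0<\delta\le K\le1$. If the dimension is even, W.~Klingenberg \cite{Kli1} proved that $\inj(M)\ge\pi$ or, equivalently, that no closed geodesic is shorter than $2\pi$. In odd dimensions, this estimate holds for $\delta>1/4$ \cite{Kli2} and for $\delta=1/4$ \cite{ChGr,KlSa}. U.~Abresch and W.~Meyer \cite{AbMe1,AbMe2} extended it to values of $\delta$ about $10^{-6}$ below $1/4$.

Some pinching is necessary. By shrinking the fibers of the Hopf fibration, one obtains for any $\delta\in(0,1)$ a $\delta$-pinched metric $g_\delta$ on $\Sp^{2n+1}$ whose Hopf circles are closed geodesics of length
\[
\ell(\delta)=\frac{8\pi\sqrt\delta}{1+3\delta}.
\]
These examples are due to M.~Berger \cite{Ber} and I.~Chavel \cite{Cha} (see also \cite{Wei}). We have $\ell(\delta)<2\pi$ exactly when $\delta<1/9$.

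It is then an old problem to find the best constant in Klingenberg's estimate: are Berger's examples extremal, so that the estimate holds down to $\delta=1/9$? We do not answer this question for arbitrary metrics. What we settle is its local version: no small deformation of a Berger sphere, with or without symmetries, gives a better counterexample. This is our first main result.

\begin{thm*}
Let $n\ge1$ and $0<\delta\le1/9$. Let $g$ be a $\delta$-pinched metric on $\Sp^{2n+1}$ which is close enough to $g_\delta$ in the $C^\infty$ topology. Then either $g$ is isometric to $g_\delta$ or every closed geodesic of $g$ is longer than $\ell(\delta)$. In particular $\inj(g)\ge\ell(\delta)/2$ and, for $\delta=1/9$, $\inj(g)\ge\pi$.
\end{thm*}

The class of competitors is large: it contains a neighborhood of a small rescaling of $g_{\delta'}$ for every $\delta'$ slightly larger than $\delta$.

Let us compare this statement with what is known far below $1/4$. Yu.~Burago and V.~Toponogov \cite{BuTo} gave a positive lower bound for the injectivity radius in dimension $3$. F.~Fang and X.~Rong \cite{FaRo} and A.~Petrunin and W.~Tuschmann \cite{PeTu} obtained one when $\pi_2(M)$ is finite. These results do not give sharp constants. On $\Sp^2\times\Sp^3$ there is no lower bound at all for small $\delta$, as was shown very recently in \cite{AlCoHa} and \cite{GeJiQiTu}. Local extremality theorems for the shortest closed geodesic are known under an area constraint on $\Sp^2$ (see for example \cite{Sab}), but we do not know of any under a pinching constraint.

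In Berger's examples, $1/9$ is only the value where $\ell(\delta)$ crosses $2\pi$. Our second result shows that it has another meaning: it is the exact value where the Berger metric on $\Sp^3$ ceases to be a local minimum. We say that a closed geodesic is strictly stable if the second variation of its length is positive definite on normal fields.

\begin{thm*}
Let $1/9<\delta\le1/5$. Arbitrarily close to $g_\delta$, there are metrics on $\Sp^3$ with $\delta<K<1$ which have a strictly stable closed geodesic shorter than $\ell(\delta)$.
\end{thm*}

These geodesics are still longer than $2\pi$. The case $\delta=1/5$ has a special interest. By Klingenberg's estimate, there is no stable closed geodesic if $\delta>1/4$. On the other hand, W.~Ziller \cite{Zil} observed that Hopf circles can be stable, and this happens precisely for $\delta\le1/5$. The theorem shows that $1/5$ is not the optimal constant in this problem.

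Both results come from one formula. The curvature of $g_\delta$ equals $\delta$ on the planes tangent to a Hopf circle and $1$ on the horizontal complex lines. We express the variation of the length of a Hopf circle as a weighted integral of the variations of these extremal curvatures, over any totally geodesic $3$-sphere containing the circle. One ingredient is the linearized identity of J.~Kazdan and F.~Warner \cite{KaWa}. The weights have the good sign if and only if $\delta\le1/9$. To control the second order terms, we show that the extremal curvatures determine the deformation up to diffeomorphisms. For $n\ge2$ this uses a theorem of C.~Tsukamoto \cite{Tsu} on $\CP^n$. We conclude by interpolation, a way of passing from infinitesimal to local rigidity that we borrow from \cite{CrDaSh,GuLe}.

Here is the plan of the paper. Section~\ref{sec:geometry} describes the Berger spheres and their short closed geodesics. In Section~\ref{sec:deform}, we establish the integral formula (Proposition~\ref{prop:formula}) and the infinitesimal rigidity (Proposition~\ref{prop:rigid}). The two theorems are proved in Section~\ref{sec:min} (Theorem~\ref{thm:min}) and Section~\ref{sec:beyond} (Theorem~\ref{thm:beyond}). Appendix~\ref{app:interp} contains a weighted interpolation inequality.

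\section{Geometry of Berger spheres}\label{sec:geometry}

In the whole paper, $n\ge1$ and $\delta\in(0,1/5]$ are fixed and we write
\[
\omega=\sqrt\delta,\qquad\kappa=1+3\delta,\qquad\ell=\ell(\delta)=8\pi\omega/\kappa.
\]
The letter $C$ denotes constants that do not depend on the deformation under study.

Let $B=\CP^n$ be endowed with the Fubini--Study metric $g_B$ of holomorphic sectional curvature $\kappa$, its complex structure $J$ and its K\"ahler form $\Omega=(J\cdot,\cdot)$. Let $\Pi:\Sp^{2n+1}\to B$ be the Hopf fibration. The Berger metric is
\[
g_\delta=\lambda^2+\Pi^*g_B,
\]
where $\lambda$ is the multiple of the standard connection form such that $d\lambda=2\omega\,\Pi^*\Omega$. The fibers have length $\ell$. The field $\xi$ dual to $\lambda$ is a unit Killing field which generates the Hopf circle action. We identify vectors of $B$ with their horizontal lifts, so that $\nabla_X\xi=\omega JX$. For orthonormal vectors $X,Y$ with horizontal parts $X^h,Y^h$, we have (see \cite{Wei})
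\[
K(X\wedge Y)=\delta+\frac{1-\delta}4\big(|X^h\wedge Y^h|^2+3(JX^h,Y^h)^2\big).
\]
So $K$ reaches its minimum $\delta$ on the planes $\xi\wedge X$ and its maximum $1$ on the horizontal planes $X\wedge JX$.

We will also use the metrics $\varphi^2\lambda^2+\Pi^*\bar g$, where $\varphi$ is a positive function and $\bar g$ is a metric on $B$. If $X,Y$ are orthonormal for $\bar g$, the classical formulas for Riemannian submersions \cite[Chapter 9]{Bes} give
\begin{equation}\label{eq:submersion}
\begin{split}
K(\xi\wedge X)&=\frac{\varphi^2}4|\iota_Xd\lambda|_{\bar g}^2-\frac{\bar\nabla^2\varphi(X,X)}\varphi,\\
K(X\wedge Y)&=K_{\bar g}(X\wedge Y)-\frac{3\varphi^2}4d\lambda(X,Y)^2.
\end{split}
\end{equation}

Along a fiber of $g_\delta$, a basic field $V$ (the lift of a vector of $B$) satisfies $\nabla_\xi V=\omega JV$. Hence the Jacobi operator $-\nabla_\xi^2-\delta$ has the eigensections $e^{2\pi jsJ/\ell}V$, $j\in\Z$, where $s$ is the arclength. The eigenvalues are
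\begin{equation}\label{eq:spectrum}
\Big(\frac{2\pi j}\ell+\omega\Big)^2-\delta=\frac{2\pi j}\ell\Big(\frac{2\pi j}\ell+2\omega\Big).
\end{equation}
Since $\omega\ell/\pi=8\delta/(1+3\delta)$, we have
\begin{equation}\label{eq:nonres}
0<2\omega<\frac{2\pi}\ell\qquad\text{if }\delta<\frac15,
\end{equation}
and $2\omega=2\pi/\ell$ if $\delta=1/5$. So, for $\delta<1/5$, the kernel of the Jacobi operator consists of the basic fields and the other eigenvalues are positive.

\begin{lem}\label{lem:short}
The only closed geodesics of $g_\delta$ of length at most $\ell$ are the fibers, run through once.
\end{lem}

\begin{proof}
Let $\gamma$ be a closed geodesic which is not vertical. The number $\lambda(\gamma')$ is constant and $c=\Pi\circ\gamma$ solves $\nabla_{c'}c'=-2\omega\lambda(\gamma')Jc'$. So $c$ is a circle in a projective line, and $\gamma$ lifts it with constant vertical speed. In suitable unitary coordinates, $\gamma$ is therefore the curve
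\[
s\in[0,2\pi]\longmapsto\big(\sqrt\sigma\,e^{i\alpha s},\sqrt{1-\sigma}\,e^{i\beta s},0,\dots,0\big)
\]
for some $\sigma\in(0,1)$ and some integers $\alpha\ne\beta$. The square of the length of this curve is
\[
\Lambda(\sigma)=\frac{16\pi^2}\kappa(\alpha-\beta)^2\sigma(1-\sigma)+\ell^2\big(\alpha\sigma+\beta(1-\sigma)\big)^2.
\]
As $\ell^2<16\pi^2/\kappa$, the function $\Lambda$ is strictly concave. Since $\gamma$ is a geodesic, $\sigma$ is a critical point of $\Lambda$. Thus $\Lambda(\sigma)>\max(\Lambda(0),\Lambda(1))=\ell^2\max(\alpha^2,\beta^2)\ge\ell^2$.
\end{proof}

If $h$ is a symmetric $2$-tensor on $\Sp^{2n+1}$ and $p\in B$, we define
\[
f_h(p)=\frac1{2\ell}\int_{\Pi^{-1}(p)}h(\xi,\xi)\,ds.
\]
This is the relative variation of the length of the fiber over $p$ in the direction $h$.

\begin{lem}\label{lem:length}
Assume that $\delta<1/5$ and that $\|h\|_{C^2}$ is small enough. If $g_\delta+h$ has a closed geodesic of length at most $\ell$, there is $p\in B$ such that $f_h(p)\le C\|h\|_{C^2}^2$.
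\end{lem}

\begin{proof}
Let $\gamma$ be such a geodesic. By compactness and Lemma~\ref{lem:short}, $\gamma$ is as $C^2$-close as we want to a fiber when $h$ is small. So it is the graph of a small normal field $V$ over $\Pi^{-1}(p)$, for any $p$ near some point of $B$. Moving $p$ changes $V$ at first order by a basic field. By the inverse function theorem, we can thus choose $p$ such that $V$ is $L^2$-orthogonal to the basic fields.

The geodesic equation reads $\nabla_\xi^2V+\delta V=O(\|V\|_{C^2}^2+\|h\|_{C^1})$. By \eqref{eq:spectrum} and \eqref{eq:nonres}, it gives $\|V\|_{C^2}\le C\|h\|_{C^1}$. Since the fiber is a geodesic of $g_\delta$, the length of $\gamma$ is then $\ell(1+f_h(p))+O(\|h\|_{C^2}^2)$.
\end{proof}

\section{Deformations of a Berger metric}\label{sec:deform}

\subsection{The linearized curvature}

For a plane $P$, let $K'(h)(P)$ be the derivative at $t=0$ of the sectional curvature of $P$ for the metric $g_\delta+th$. If $X$ is a unit horizontal vector, we put
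\[
v_h(X)=K'(h)(\xi\wedge X),\qquad w_h(X)=-K'(h)(X\wedge JX).
\]
With these signs, a deformation that preserves the pinching has $v_h\ge0$ and $w_h\ge0$. We notice that $v_h$ is a quadratic form on the horizontal bundle and that $w_h(X)$ depends only on the complex line through $X$.

The linear maps $h\mapsto f_h,v_h,w_h$ commute with the action of $U(n+1)$. They vanish on the Lie derivatives $\Lie_Yg_\delta$, because the fibers are geodesics and the above planes are critical points of $K$. So it is natural to measure $h$ by
\[
[h]=\inf_Y\|h-\Lie_Yg_\delta\|_{L^2}.
\]
If $Y=u\xi+Z$ with $Z$ horizontal, we have for any horizontal $X$
\begin{equation}\label{eq:gauge}
\begin{split}
\Lie_Yg_\delta(\xi,\xi)&=2\,\xi(u),\\
\Lie_Yg_\delta(\xi,X)&=(\Lie_\xi Z+2\omega JZ,X)+du(X).
\end{split}
\end{equation}

We say that a tensor is invariant if it is invariant under the Hopf action, and that it has mean zero if its average under this action vanishes. For a symmetric tensor $k$ on $B$, or on the horizontal bundle, we write $k=k^++k^-$, where
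\[
k^+(X,X)=\tfrac12\big(k(X,X)+k(JX,JX)\big).
\]
Finally, if $k$ is a symmetric tensor on $B$, $H_k(X)$ denotes the derivative at $t=0$ of the sectional curvature of $X\wedge JX$ for $g_B+tk$.

\begin{lem}\label{lem:invariant}
Up to a Lie derivative of $g_\delta$, any invariant $h$ can be written $h=2f\lambda^2+\Pi^*k$, with $f=f_h$. For such a tensor and a unit horizontal vector $X$, we have
\begin{equation}\label{eq:vw}
v_h(X)=e(X)-\nabla^2f(X,X),\qquad w_h(X)=3e(X)-H_k(X),
\end{equation}
where $e(X)=2\delta\big(f-k^+(X,X)\big)$.
\end{lem}

\begin{proof}
By \eqref{eq:gauge}, we remove the terms $h(\xi,X)$ by taking $u=0$ and the invariant field $Z$ such that $2\omega(JZ,X)=h(\xi,X)$. We then differentiate \eqref{eq:submersion} with $\varphi=1+tf$ and $\bar g=g_B+tk$. After normalizing the vectors, both $\frac{\varphi^2}4|\iota_Xd\lambda|^2$ and $\frac{\varphi^2}4d\lambda(X,JX)^2$ are equal to $\delta+te(X)+O(t^2)$.
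\end{proof}

\begin{lem}\label{lem:meanzero}
If $\delta<1/5$ and $h$ has mean zero, then $[h]\le C\|v_h\|_{L^2}$.
\end{lem}

\begin{proof}
The operator $\Lie_\xi$ commutes with $J$, and its eigenvalues on tensors of mean zero are $2\pi ij/\ell$ with $j\ne0$. By \eqref{eq:nonres}, the operators $\Lie_\xi$, $\Lie_\xi+2\omega J$ and $\Lie_\xi^2+4\omega^2$ have bounded inverses on these tensors. So, by \eqref{eq:gauge}, we can subtract a Lie derivative and assume that $h(\xi,\cdot)=0$. We view $h$ as a symmetric endomorphism $k$ of the horizontal bundle, and we denote $\Lie_\xi$ by a dot.

For the metric $g_\delta+th$, the field $\xi$ is still a unit geodesic field with dual form $\lambda$. So the endomorphism $A_t=\nabla\xi$ of the horizontal bundle is given by $(\Id+tk)A_t=\frac t2\dot k+\omega J$. The Riccati equation says that
\[
R_t:=R(\cdot,\xi)\xi=-\dot A_t-A_t^2.
\]
At $t=0$ we have $A_0=\omega J$ and $A'=\frac12\dot k-\omega kJ$. Hence
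\[
R'=-\tfrac12\ddot k+\tfrac\omega2(\dot kJ-J\dot k)+\omega^2(JkJ-k).
\]
As $k^+$ commutes and $k^-$ anticommutes with $J$, this is
\[
-2R'=(\Lie_\xi^2+4\omega^2)k^++\Lie_\xi(\Lie_\xi+2\omega J)k^-.
\]
Since $R_0=\delta\Id$, we have $v_h(X)=(R'X,X)$. The two terms on the right are the $J$-linear and the $J$-antilinear parts of $-2R'$, so $\|k\|_{L^2}\le C\|v_h\|_{L^2}$.
\end{proof}

\subsection{An integral formula}

Let $L\subset B$ be a projective line. It is a totally geodesic round sphere of curvature $\kappa$. We denote by $\moy{\cdot}$ the mean value over the $3$-sphere $S_L=\Pi^{-1}(L)$. Let us fix $p\in L$ and consider on $L$, and on $S_L$, the function
\[
x=\cos\big(\sqrt\kappa\,d(p,\cdot)\big).
\]
It is uniformly distributed in $[-1,1]$ and it satisfies $\nabla^2x=-\kappa xg_L$. Away from $p$ and its antipode, let $X_1$ be the unit radial field of $L$ and $X_2=JX_1$. We write $v_i=v_h(X_i)$ and $w=w_h(X_1)$.

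\begin{prop}\label{prop:formula}
Let us define
\[
c_\delta=\frac{1-9\delta}{4\delta},\qquad\mu_1=c_\delta+(1+x),\qquad\mu_2=c_\delta+2(1+x).
\]
Then, for any symmetric $2$-tensor $h$,
\begin{equation}\label{eq:formula}
\kappa f_h(p)=\moy{(1-x)w+\mu_1v_1+\mu_2v_2}.
\end{equation}
\end{prop}

\begin{proof}
Neither side changes if we average $h$ under the Hopf action or add a Lie derivative to it. So we assume that $h=2f\lambda^2+\Pi^*k$ and we use \eqref{eq:vw}. Along $L$, the quantities $e$, $k^+$ and $H_k$ evaluated on unit vectors of $TL$ are just functions, and $2k^+=\tr_Lk$. Let $\mu=\mu_1+\mu_2=\frac\kappa{2\delta}-3(1-x)$.

The second fundamental form of $L$ for $g_B+tk$ is $O(t)$. By the Gauss equation, $H_k$ is thus the variation of the Gauss curvature of $L$:
\[
H_k=\tfrac12\big(\Div\Div k-\Delta\tr k-\kappa\tr k\big),
\]
where everything is computed on $L$ for the restriction of $k$. Integrating by parts, we get $\moy{H_k}=-\kappa\moy{k^+}$ and $\moy{xH_k}=0$. Since $k^+=f-e/(2\delta)$, this gives
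\begin{equation}\label{eq:first}
\moy{(1-x)w}=3\moy{(1-x)e}+\kappa\moy{k^+}=\kappa\moy f-\moy{\mu e}.
\end{equation}

Next we compute $\moy{\mu_1f_{11}+\mu_2f_{22}}$, where $f_{ii}=\nabla^2f(X_i,X_i)$. The weights are invariant under the rotations around $p$, so we may assume here that $f$ is a function of $x$. In that case
\begin{equation}\label{eq:hess}
f_{11}=\kappa\big((1-x^2)f''-xf'\big),\qquad f_{22}=-\kappa xf'.
\end{equation}
One checks that $\big((1-x^2)\mu_1\big)'+x\mu=1+x$. Two integrations by parts then give
\[
\moy{\mu_1f_{11}+\mu_2f_{22}}=-\kappa\moy{(1+x)f'}=\kappa\big(\moy f-f(p)\big).
\]
As $v_i=e-f_{ii}$, we obtain
\begin{equation}\label{eq:second}
\moy{\mu_1v_1+\mu_2v_2}=\moy{\mu e}-\kappa\moy f+\kappa f(p).
\end{equation}
The formula is the sum of \eqref{eq:first} and \eqref{eq:second}.
\end{proof}

The three weights in \eqref{eq:formula} are nonnegative if and only if $\delta\le1/9$.

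\subsection{Infinitesimal rigidity}

We now show that $v_h$ and $w_h$ determine $h$ up to a Lie derivative. We need the following result (see \cite{EaGo} for another proof).

\begin{thm}[Tsukamoto \cite{Tsu}]\label{thm:tsu}
Let $n\ge2$ and let $k$ be a symmetric $2$-tensor on $\CP^n$. If the integral of $k(c',c')$ over every closed geodesic $c$ vanishes, then $k$ is a Lie derivative of $g_B$.
\end{thm}

\begin{lem}\label{lem:base}
Any symmetric $2$-tensor $k$ on $B$ can be written $k=\Lie_Zg_B+k_0$ with $\|k_0\|_{L^2}\le C\|H_k\|_{L^2}$.
\end{lem}

\begin{proof}
Let $k=\Lie_Zg_B+k_0$ be the usual decomposition with $\Div k_0=0$. The complex lines maximize the curvature of $g_B$, so $H_k=H_{k_0}$. We view $H_k$ as a field of quartic forms.

The second order operator $k\mapsto(\nabla\Div k,H_k)$ has an injective symbol. Indeed, let $\zeta\ne0$ be a vector and let $k$ be in the kernel of the symbol at $\zeta$. The first component gives $k(\zeta,\cdot)=0$. For $X\perp\zeta$, the second one gives $(\zeta,JX)^2k(X,X)=0$. The vectors with $(\zeta,JX)\ne0$ are dense in $\zeta^\perp$, so $k=0$.

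By elliptic theory, it is now enough to prove that $\Div k_0=0$ and $H_{k_0}=0$ imply $k_0=0$. Let $L$ be a projective line. Since $L$ is a $2$-sphere, the restriction of $k_0$ to $L$ is the sum of a Lie derivative of $g_L$ and a tensor $2\psi g_L$. The equation $H_{k_0}=0$ gives $\Delta\psi+2\kappa\psi=0$. So $\nabla^2\psi=-\kappa\psi g_L$, and $2\psi g_L$ is a Lie derivative too.

If $n=1$, this says that $k_0$ is a Lie derivative. If $n\ge2$, every closed geodesic lies in a projective line, so Theorem~\ref{thm:tsu} leads to the same conclusion. A divergence free Lie derivative vanishes, thus $k_0=0$.
\end{proof}

\begin{prop}\label{prop:rigid}
If $\delta<1/5$, any symmetric $2$-tensor $h$ satisfies
\[
[h]\le C\big(\|v_h\|_{C^2}+\|w_h\|_{C^2}\big).
\]
\end{prop}

\begin{proof}
Let $E=\|v_h\|_{C^2}+\|w_h\|_{C^2}$. Averaging under the Hopf action commutes with $h\mapsto(v_h,w_h)$. So, by Lemmas~\ref{lem:invariant} and \ref{lem:meanzero}, we may assume that $h=2f\lambda^2+\Pi^*k$.

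Formula \eqref{eq:formula} bounds $\|f\|_{C^0}$ by $C(\|v_h\|_{C^0}+\|w_h\|_{C^0})$. We apply this bound to the derivatives of $h$ of order at most $2$ along the Killing fields given by $U(n+1)$, and we get $\|f\|_{C^2}\le CE$. Then \eqref{eq:vw} shows successively that $e$, $k^+$ and $H_k$ are bounded by $CE$. By Lemma~\ref{lem:base}, we have $k=\Lie_Zg_B+k_0$ with
\[
\|k_0\|_{L^2}+\|(\Lie_Zg_B)^+\|_{L^2}\le CE.
\]

It remains to estimate $[\Pi^*\Lie_Zg_B]$. Let $u$ be a function on $B$ such that the $1$-form $\beta=2\omega\,\iota_Z\Omega+du$ is coclosed, and let $Y=u\xi+Z$. By \eqref{eq:gauge},
\[
\Lie_Yg_\delta=\Pi^*\Lie_Zg_B+\lambda\otimes\beta+\beta\otimes\lambda.
\]
Since $b_1(B)=0$, we have $\|\beta\|_{L^2}\le C\|d\beta\|_{L^2}$. Moreover
\[
d\beta(X,JX)=2\omega\big((\nabla_XZ,X)+(\nabla_{JX}Z,JX)\big)=2\omega(\Lie_Zg_B)^+(X,X).
\]
So the $(1,1)$ part of $d\beta$ is bounded by $CE$ in $L^2$. If $n=1$, there is no other part. If $n\ge2$, the identity $\int_Bd\beta\wedge d\beta\wedge\Omega^{n-2}=0$ bounds the $L^2$ norm of the $(2,0)$ part by that of the $(1,1)$ part. Thus $\|\beta\|_{L^2}\le CE$.
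\end{proof}

\section{The minimality result}\label{sec:min}

We can now prove the first theorem of the introduction.

\begin{thm}\label{thm:min}
Let $n\ge1$ and $0<\delta\le1/9$. There are an integer $m$ and a neighborhood $\mathcal U$ of $g_\delta$ in the $C^m$ topology with the following property. If $g\in\mathcal U$ satisfies $\delta\le K\le1$ and has a closed geodesic of length at most $\ell(\delta)$, then $g$ is isometric to $g_\delta$.
\end{thm}

\begin{proof}
We fix $\theta=9/10$, so that $2\theta^4>1$. Let $N$ be large enough for the inequalities of Appendix~\ref{app:interp} to hold with this exponent.

We use Ebin's slice theorem \cite{Ebi} in its usual affine form. If $m$ is large and $\mathcal U$ is small, $g$ is isometric to $g_\delta+h$, where $\Div h=0$ and $\|h\|_{C^{N+2}}$ is as small as we want. In particular $[h]=\|h\|_{L^2}$, and we can assume that $h$, $v_h$ and $w_h$ have $C^N$ norm at most $1$. Let $\eps=\|h\|_{C^2}\le1$. We want to prove that $\eps=0$.

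The curvature of a plane $P$ for $g_\delta+h$ is $K(P)+K'(h)(P)+O(\eps^2)$. So the pinching hypothesis gives
\begin{equation}\label{eq:sign}
v_h\ge-C\eps^2,\qquad w_h\ge-C\eps^2.
\end{equation}
For a projective line $L$, let $\tau(L)$ be the supremum of $|v_h(X)|+|w_h(X)|$ over the unit horizontal vectors $X$ tangent to $S_L$. We claim that, for any $p\in L$,
\begin{equation}\label{eq:claim}
|f_h(p)|\le C\tau(L)\qquad\text{and}\qquad\tau(L)\le C\big(\max(f_h(p),0)+\eps^2\big)^\theta.
\end{equation}

The first inequality is clear from \eqref{eq:formula}. For the second one, we use $\delta\le1/9$: it implies that the three weights in \eqref{eq:formula} are at least $(1-x^2)/2$. Let $v$ be the restriction of the quadratic form $v_h$ to the horizontal planes of $S_L$. By \eqref{eq:sign}, $v$ and $w$ become nonnegative when we add $C\eps^2$ to them. The norm of a nonnegative quadratic form is bounded by its trace, so \eqref{eq:formula} gives
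\[
\moy{(1-x^2)(|v|+|w|)}\le C\big(\max(f_h(p),0)+\eps^2\big).
\]
We conclude by Lemma~\ref{lem:interp}. The constants are uniform because all the pairs $(L,p)$ are congruent.

By Lemma~\ref{lem:length}, there is a point $p_0$ with $f_h(p_0)\le C\eps^2$. So \eqref{eq:claim} gives $\tau(L)\le C\eps^{2\theta}$ for every line $L$ through $p_0$. These lines cover $B$, hence $|f_h|\le C\eps^{2\theta}$ everywhere. We use \eqref{eq:claim} again, now for an arbitrary line. Since any horizontal vector is tangent to some $S_L$, we obtain
\[
\|v_h\|_{C^0}+\|w_h\|_{C^0}\le C\eps^{2\theta^2}.
\]
By \eqref{eq:GN}, the $C^2$ norms of $v_h$ and $w_h$ are at most $C\eps^{2\theta^3}$. Proposition~\ref{prop:rigid} then gives $\|h\|_{L^2}\le C\eps^{2\theta^3}$. A last application of \eqref{eq:GN} yields
\[
\eps=\|h\|_{C^2}\le C\eps^{2\theta^4}.
\]
As $2\theta^4>1$, this forces $\eps=0$ if $\mathcal U$ is small enough.
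\end{proof}

\begin{cor}
Let $0<\delta\le1/9$. Any $\delta$-pinched metric $g\in\mathcal U$ satisfies
\[
\inj(g)\ge\frac{4\pi\sqrt\delta}{1+3\delta}.
\]
If $\delta<1/9$, equality holds only when $g$ is isometric to $g_\delta$. If $\delta=1/9$, the bound is $\inj(g)\ge\pi$.
\end{cor}

\begin{proof}
Since $K\le1$, Klingenberg's lemma \cite{Kli1} says that either $\inj(g)\ge\pi$ or there is a closed geodesic of length $2\inj(g)$. As $\ell(\delta)\le2\pi$, with strict inequality for $\delta<1/9$, the result follows from Theorem~\ref{thm:min} and Lemma~\ref{lem:short}.
\end{proof}

\section{Beyond the constant $1/9$}\label{sec:beyond}

When $\delta>1/9$, the weights $\mu_1$ and $\mu_2$ are negative near $x=-1$. So we can shorten a Hopf circle by increasing the curvature near the opposite circle.

\begin{thm}\label{thm:beyond}
Let $n=1$ and $1/9<\delta\le1/5$. There is a smooth family $(g^t)$ of metrics on $\Sp^3$ with $g^0=g_\delta$ such that, for small $t>0$, $g^t$ satisfies $\delta<K<1$ and has a strictly stable closed geodesic shorter than $\ell(\delta)$.
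\end{thm}

\begin{proof}
Here $B=L$. We fix $p\in B$, and all the functions below are smooth functions of $x$. Let $\eps>0$ be small.

We first choose the data of the deformation. Let $f_0$ be a convex function on $[-1,1]$ with $f_0'=-1$ on $[-1,1-\eps]$ and $f_0'(1)=-\eps$. We have $0\le\moy{(1-x^2)f_0''}\le\eps$. Let $b\ge0$ be supported in $[-1,-1+\eps]$ with $\moy b=1$. We define
\[
\eta=\eps+cb,\qquad e=\kappa\big((1-x^2)f_0''-xf_0'\big)+\eta,
\]
where the constant $c$ is determined by $\moy{xe}=0$. Since $\moy{x^2}=1/3$, we have $c=\kappa/3+O(\eps)$, and so $\eta>0$.

The function $3e-\eps$ is orthogonal to the kernel of $\Delta+2\kappa$. So there is $\psi$ such that $-\Delta\psi-2\kappa\psi=3e-\eps$. We add a constant to $f_0$ to get a function $f$ such that $f-e/(2\delta)-2\psi$ has zero integral, and we write this last function as $\Delta a$. Let
\[
k=2\psi g_B+\Lie_{\nabla a}g_B,\qquad g^t=(1+tf)^2\lambda^2+\Pi^*(g_B+tk).
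\]
Then $k^+=2\psi+\Delta a=f-e/(2\delta)$ and $H_k=3e-\eps$. Let $h=2f\lambda^2+\Pi^*k$ be the derivative of $g^t$ at $t=0$. By \eqref{eq:vw} and \eqref{eq:hess}, $v_h$ is diagonal in the frame $(X_1,X_2)$ and
\[
v_1=\eta,\qquad v_2=\eta+\kappa(1-x^2)f_0'',\qquad w=\eps.
\]
These three functions are at least $\eps$.

In dimension $3$, the sectional curvatures lie between the extreme eigenvalues of the curvature operator. For $g_\delta$ these eigenvalues are $1,\delta,\delta$. For $g^t$ they are, up to $O(t^2)$, $1-tw$, $\delta+tv_1$ and $\delta+tv_2$. So $\delta<K<1$ for small $t>0$.

Since $\mu_1+\mu_2=2c_\delta$ at $x=-1$, Proposition~\ref{prop:formula} gives
\[
f(p)=\frac23c_\delta+O(\eps).
\]
This is negative for small $\eps$, because $\delta>1/9$. As $df(p)=0$, the fiber over $p$ is a closed geodesic of $g^t$. Its length is $\ell_t=\ell(1+tf(p))<\ell$.

It remains to check the stability. The metric $g^t$ is invariant under the rotations around this fiber. Along it, the basic fields rotate at a speed $\omega_t$ with $\omega_t^2=\delta+te(p)+O(t^2)$. By \eqref{eq:submersion} and \eqref{eq:hess}, the planes tangent to the fiber have curvature $\omega_t^2-t\kappa\eps+O(t^2)$. As in \eqref{eq:spectrum}, the eigenvalues of the Jacobi operator are
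\[
\Lambda_j=\frac{2\pi j}{\ell_t}\Big(\frac{2\pi j}{\ell_t}+2\omega_t\Big)+t\kappa\eps+O(t^2),\qquad j\in\Z,
\]
where the error term does not depend on $j$. For small $t>0$, they are clearly all positive, except perhaps $\Lambda_{-1}$ when $\delta=1/5$. In that case $2\pi/\ell=2\omega$ and $e(p)=(\kappa+1)\eps$, so
\[
\Lambda_{-1}=t\big(-4\delta f(p)-2e(p)+\kappa\eps\big)+O(t^2)=t\Big(\frac8{15}+O(\eps)\Big)+O(t^2).
\]
So $\Lambda_{-1}>0$ if we fix $\eps$ small enough and then take $t>0$ small.
\end{proof}

The case $\delta=1/5$ and the compactness of $\Sp^3$ give the following consequence.

\begin{cor}
For some $\delta>1/5$, there is a $\delta$-pinched metric on $\Sp^3$ which has a strictly stable closed geodesic.
\end{cor}

\appendix

\section{An interpolation inequality}\label{app:interp}

Let us recall a form of the Gagliardo--Nirenberg inequality. Given a Euclidean vector bundle over a closed manifold and $\theta\in(0,1)$, there are $N$ and $C$ such that any section $F$ with $\|F\|_{C^N}\le1$ satisfies
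\begin{equation}\label{eq:GN}
\|F\|_{C^2}\le C\|F\|_{L^1}^\theta.
\end{equation}
In the proof of Theorem~\ref{thm:min}, we need a version with a weight that vanishes along two circles.

\begin{lem}\label{lem:interp}
Let $\theta\in(0,1)$ and consider a Euclidean vector bundle over $S_L$. There are $N$ and $C$ such that any section $F$ with $\|F\|_{C^N}\le1$ satisfies
\[
\|F\|_{C^0}\le C\moy{(1-x^2)|F|}^\theta.
\]
\end{lem}

\begin{proof}
We may assume that $F\ne0$. Let $I=\moy{(1-x^2)|F|}$ and $A=\|F\|_{C^0}$, so that $0<I\le A$. Since $x$ is uniformly distributed, the set $\{1-x^2<\rho\}$ has relative measure at most $\rho$ for any $\rho\in(0,1]$. Thus $\moy{|F|}\le I/\rho+\rho A$. The choice $\rho=\sqrt{I/A}$ gives $\moy{|F|}\le2\sqrt{IA}$.

We now apply \eqref{eq:GN} with the exponent $\theta'=2\theta/(1+\theta)<1$. We get $A\le C(IA)^{\theta'/2}$, that is $A\le CI^{\theta'/(2-\theta')}=CI^\theta$.
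\end{proof}

\begin{thebibliography}{99}

\bibitem{AbMe1}
U.~Abresch and W.~T. Meyer, \emph{Pinching below $\frac14$, injectivity radius, and conjugate radius}, J. Differential Geom. \textbf{40} (1994), 643--691.

\bibitem{AbMe2}
U.~Abresch and W.~T. Meyer, \emph{Injectivity radius estimates and sphere theorems}, Comparison Geometry, MSRI Publ. \textbf{30}, Cambridge Univ. Press, 1997, 1--47.

\bibitem{AlCoHa}
M.~Alattar, D.~Corro and J.~Harvey, \emph{The Klingenberg--Sakai conjecture and uniform positive pinching on $S^2\times S^3$}, arXiv:2612.27612.

\bibitem{Ber}
M.~Berger, \emph{On the diameter of some Riemannian manifolds}, technical report, University of California, 1962.

\bibitem{Bes}
A.~L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{BuTo}
Yu.~D. Burago and V.~A. Toponogov, \emph{Three-dimensional Riemannian spaces with curvature bounded from above}, Mat. Zametki \textbf{13} (1973), 881--887.

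\bibitem{Cha}
I.~Chavel, \emph{A class of Riemannian homogeneous spaces}, J. Differential Geom. \textbf{4} (1970), 13--20.

\bibitem{ChGr}
J.~Cheeger and D.~Gromoll, \emph{On the lower bound for the injectivity radius of $1/4$-pinched Riemannian manifolds}, J. Differential Geom. \textbf{15} (1980), 437--442.

\bibitem{CrDaSh}
C.~Croke, N.~Dairbekov and V.~Sharafutdinov, \emph{Local boundary rigidity of a compact Riemannian manifold with curvature bounded above}, Trans. Amer. Math. Soc. \textbf{352} (2000), 3937--3956.

\bibitem{EaGo}
M.~Eastwood and H.~Goldschmidt, \emph{Zero-energy fields on complex projective space}, J. Differential Geom. \textbf{94} (2013), 129--157.

\bibitem{Ebi}
D.~Ebin, \emph{The manifold of Riemannian metrics}, Global Analysis, Proc. Sympos. Pure Math. \textbf{15}, Amer. Math. Soc., 1970, 11--40.

\bibitem{FaRo}
F.~Fang and X.~Rong, \emph{Positive pinching, volume and second Betti number}, Geom. Funct. Anal. \textbf{9} (1999), 641--674.

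\bibitem{GeJiQiTu}
J.~Ge, Z.~Jiang, C.~Qian and W.~Tuschmann, \emph{A counterexample to the Klingenberg--Sakai conjecture}, arXiv:2612.28939.

\bibitem{GuLe}
C.~Guillarmou and T.~Lefeuvre, \emph{The marked length spectrum of Anosov manifolds}, Ann. of Math. (2) \textbf{190} (2019), 321--344.

\bibitem{KaWa}
J.~Kazdan and F.~Warner, \emph{Curvature functions for compact $2$-manifolds}, Ann. of Math. (2) \textbf{99} (1974), 14--47.

\bibitem{Kli1}
W.~Klingenberg, \emph{Contributions to Riemannian geometry in the large}, Ann. of Math. (2) \textbf{69} (1959), 654--666.

\bibitem{Kli2}
W.~Klingenberg, \emph{\"Uber Riemannsche Mannigfaltigkeiten mit positiver Kr\"ummung}, Comment. Math. Helv. \textbf{35} (1961), 47--54.

\bibitem{KlSa}
W.~Klingenberg and T.~Sakai, \emph{Injectivity radius estimate for $\frac14$-pinched manifolds}, Arch. Math. \textbf{34} (1980), 371--376.

\bibitem{PeTu}
A.~Petrunin and W.~Tuschmann, \emph{Diffeomorphism finiteness, positive pinching, and second homotopy}, Geom. Funct. Anal. \textbf{9} (1999), 736--774.

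\bibitem{Sab}
S.~Sabourau, \emph{Local extremality of the Calabi--Croke sphere for the length of the shortest closed geodesic}, J. Lond. Math. Soc. (2) \textbf{82} (2010), 549--562.

\bibitem{Tsu}
C.~Tsukamoto, \emph{Infinitesimal Blaschke conjectures on projective spaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{14} (1981), 339--356.

\bibitem{Wei}
A.~Weinstein, \emph{Distance spheres in complex projective spaces}, Proc. Amer. Math. Soc. \textbf{39} (1973), 649--650.

\bibitem{Zil}
W.~Ziller, \emph{Closed geodesics on homogeneous spaces}, Math. Z. \textbf{152} (1976), 67--88.

\end{thebibliography}

\end{document}
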